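\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A short proof of the $\lambda$-property for higher order Schreier spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L. Antunes, K. Beanland and H. V. Chu proved that the Schreier spaces of non-zero countable order have the $\lambda$-property, and that their $p$-convexifications, $1<p<\infty$, have the uniform $\lambda$-property. We give a short, elementary proof that uses neither repeated averages nor a characterization of the extreme points. It shows the following for every regular family $\F$ with members of arbitrarily large cardinality.
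\begin{enumerate}
\item For $1<p<\infty$, the space $X^p_\F$ has the uniform $\lambda$-property with the best possible constant $1/2$.
\item The space $X_\F$ has the $\lambda$-property.
\end{enumerate}
For every other regular family both conclusions fail.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the theorem of Antunes, Beanland and Chu \cite{ABC} on the $\lambda$-property of higher order Schreier spaces. References to numbered statements of \cite{ABC} follow the arXiv version of March 2019.

\subsection{Combinatorial Banach spaces}
A family $\F$ of finite subsets of $\nn$ that contains the singletons is \emph{regular} if it is
\begin{itemize}
\item compact, as a subset of $\{0,1\}^\nn$;
\item hereditary, that is, closed under taking subsets;
\item spreading, that is, if $\{k_1<\dots<k_n\}\in\F$ and $k_i\leqslant l_i$ for all $i$, then the \emph{spread} $\{l_1<\dots<l_n\}$ belongs to $\F$.
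\end{itemize}
We call $\F$ \emph{unbounded} if it has members of arbitrarily large cardinality. For $1\leqslant p<\infty$, completing the finitely supported real sequences $c_{00}$ under
$$\|x\|=\sup_{F\in\F}\Big(\sum_{i\in F}|x(i)|^p\Big)^{1/p}$$
gives a Banach space $X^p_\F$. The space $X_\F=X^1_\F$ is the combinatorial space of $\F$, and $X^p_\F$ is its $p$-convexification. The Schreier families $\Sch_\alpha$, $0<\alpha<\omega_1$, of D. Alspach and S. Argyros \cite{AA} are regular and unbounded, and we need nothing else about them.

\subsection{Extreme points}
We write $Ba(X)$ for the closed unit ball of a Banach space $X$ and $E(X)$ for the set of its extreme points. T. Shura and D. Trautman \cite{ST} showed that each extreme point in Schreier's space $X_{\Sch_1}$ is finitely supported and attains its norm on a non-maximal member of $\Sch_1$. The study of $E(X_\F)$ was continued by K. Beanland, N. Duncan, M. Holt and J. Quigley \cite{BDHQ}, and $E(X^p_{\Sch_\alpha})$ was characterized for $p>1$ in \cite{ABC}. In Section \ref{sec-extreme} we only construct extreme points, which is all that the $\lambda$-property requires.

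\subsection{$\lambda$-property}
Following R. Aron and R. Lohman \cite{AL}, for $x\in Ba(X)$ let $\lambda(x)$ be the supremum of those $\lambda\in[0,1]$ for which
$$x=\lambda e+(1-\lambda)y\quad\text{for some } e\in E(X),\ y\in Ba(X),$$
with $\sup\emptyset=0$. The space $X$ has the \emph{$\lambda$-property} if $\lambda(x)>0$ for all $x\in Ba(X)$, and the \emph{uniform $\lambda$-property} if the infimum of these numbers is positive. In Section \ref{sec-lambda} we prove the following.

\begin{theorem*}
Let $\F$ be an unbounded regular family, for instance $\Sch_\alpha$ with $0<\alpha<\omega_1$.
\begin{enumerate}
\item If $1<p<\infty$, then $X^p_\F$ has the uniform $\lambda$-property, and $\inf\{\lambda(x):x\in Ba(X^p_\F)\}=1/2$.
\item $X_\F$ has the $\lambda$-property.
\end{enumerate}
\end{theorem*}

Item (2) for $\Sch_1$ is due to Shura and Trautman \cite{ST}. For all $\Sch_\alpha$ the theorem is \cite[Theorem 3.1]{ABC}, with the lower bound $1/8$ in item (1). Beanland and Chu \cite{BC} later showed that $X_{\Sch_1}$ fails the uniform $\lambda$-property, and asked whether $1/8$ can be improved. The authors of \cite{ABC} also ask about general regular families. Proposition \ref{converse} completes the answer by showing that unboundedness is necessary.

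Our outline comes from \cite{ABC}: cut off the tail of $x$, add a block so that the norm is attained on a non-maximal set, and finish in finite dimensions. The main simplification is in the second step. In \cite{ABC} the added block has norm one by itself, and is arranged to be small on Schreier sets of lower order. This uses the repeated averages of \cite[Proposition 12.9]{AT}, with separate estimates for successor and limit ordinals. Our block only has to \emph{complete} a well-chosen part of $x$ to norm one. A constant block does this for every family, and no ordinals appear (Lemma \ref{block}).

In the third step, for $p>1$, one maximization replaces the coordinate-by-coordinate construction of \cite{ABC} and the characterization of extreme points. The underlying link between monotonicity and rotundity in lattices is well known; see \cite{HKM}. The first step rests on a form of the $\varepsilon$-gap lemma \cite[Lemma 2.5]{BDHQ}, which we prove directly by compactness. The only theorem quoted in the proof is Minkowski's: a compact convex set in a finite-dimensional space is the convex hull of its extreme points.

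\subsection{Polyhedrality}
J. Lindenstrauss \cite{Lin} asked for an infinite-dimensional polyhedral space whose unit ball is the closed convex hull of its extreme points. C. De Bernardi \cite{DeB} found the first one, and it was shown in \cite{ABC} that the spaces $X_{\Sch_\alpha}$, $\alpha>0$, are further examples. Section \ref{sec-poly} recovers this application. We do not revisit the separate results of \cite{ABC} on the $\lambda$-property of the dual and on isometries.

\section{Extreme points of higher order Schreier spaces}\label{sec-extreme}

We recall the definition of the Schreier families. The family $\Sch_0$ consists of the sets with at most one element. The non-empty members of $\Sch_{\alpha+1}$ are the unions $E_1\cup\dots\cup E_n$ of successive non-empty sets $E_i\in\Sch_\alpha$ with $n\leqslant\min E_1$. For a limit ordinal $\alpha$ one fixes $\alpha_n\nearrow\alpha$, and a non-empty set $F$ belongs to $\Sch_\alpha$ if $F\in\Sch_{\alpha_n}$ for some $n\leqslant\min F$. Each family also contains $\emptyset$.

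It is standard that these families are regular \cite{AA}. They are unbounded for $\alpha>0$. Indeed, $\Sch_{\alpha+1}$ contains $\{n,\dots,2n-1\}$ for every $n$. At a limit ordinal, choose $n$ with $\alpha_n>0$ and, using induction, spread large members of $\Sch_{\alpha_n}$ beyond $n$.

From now on $\F$ is a regular family, $1\leqslant p<\infty$ and $X=X^p_\F$. The unit vectors $(e_i)$ are a $1$-unconditional basis of $X$, and $P_N$ denotes the projection onto the first $N$ coordinates. Inequalities, absolute values and powers of vectors are taken coordinatewise. Thus if $x\in X$ and $|w|\leqslant|x|$, then $w\in X$ and $\|w\|\leqslant\|x\|$. Put
$$x[F]=\sum_{i\in F}|x(i)|^p,$$
so that $x\in Ba(X)$ exactly when $x[F]\leqslant1$ for all $F\in\F$. A set $A\in\F$ is \emph{non-maximal} if it is properly contained in a member of $\F$. It is a \emph{$1$-set} of $x$ if $x[A]=1$. Unlike \cite{ABC}, we allow $x$ to vanish at points of a $1$-set.

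\begin{remark}\label{finite}
For each non-maximal $A\in\F$ there is $M\in\nn$ such that every $w\in Ba(X)$ with $w[A]=1$ is supported in $[1,M]$.
\end{remark}

\begin{proof}
Take $j\notin A$ with $A\cup\{j\}\in\F$, and let $M=\max(A\cup\{j\})$. For $n>M$ the set $A\cup\{n\}$ is a spread of $A\cup\{j\}$, so $1+|w(n)|^p=w[A\cup\{n\}]\leqslant1$.
\end{proof}

The first lemma will allow us to cut off tails.

\begin{lemma}\label{gap}
If $x\in Ba(X)$ has no non-maximal $1$-set, then there are $N\in\nn$ and $\delta>0$ such that $x[F]\leqslant1-\delta$ for every $F\in\F$ not contained in $[1,N]$.
\end{lemma}

\begin{proof}
Otherwise there are $F_n\in\F$ with $\max F_n\to\infty$ and $x[F_n]\to1$. By compactness we may assume that $F_n\to A\in\F$. Since $A$ is finite, $A\subsetneq F_n$ for large $n$, so $A$ is non-maximal. The map $F\mapsto x[F]$ is continuous on $\F$, being the uniform limit of the locally constant maps $F\mapsto(P_kx)[F]$. Hence $x[A]=1$, a contradiction.
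\end{proof}

The next lemma is the key step.

\begin{lemma}\label{block}
Suppose that $\F$ is unbounded and $0\leqslant x\in Ba(X)\cap c_{00}$. Then some $y\in Ba(X)$ with $y\geqslant x$ has a non-maximal $1$-set.
\end{lemma}

\begin{proof}
We may assume that $x$ itself has no non-maximal $1$-set. Let $\supp x\subset[1,N]$. Call a subset of $[1,N]$ \emph{long} if it is contained in members of $\F$ of arbitrarily large cardinality. The empty set is long. Choose a long set $A$ for which $x[A]$ is largest, and put $t=1-x[A]\in[0,1]$.

Since $[1,N]$ has finitely many subsets, we can choose $K$, and then $m$, in $\nn$ so that
\begin{enumerate}
\item[(a)] $|F|\leqslant K$ whenever $F\in\F$ and $F\cap[1,N]$ is not long;
\item[(b)] $x[B]+K/m\leqslant1$ for every non-maximal $B\in\F$ with $B\subset[1,N]$.
\end{enumerate}
As $A$ is long, it lies in a member of $\F$ having more than $m$ elements beyond $N$. Let $G$ consist of $m$ of these elements, and set
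$$y=x+(t/m)^{1/p}\sum_{i\in G}e_i .$$
Then $A\cup G$ is a non-maximal member of $\F$, and $y[A\cup G]=x[A]+t=1$.

It remains to check that $y\in Ba(X)$. Let $F\in\F$ and $B=F\cap[1,N]$, so that
$$y[F]=x[B]+t\,|F\cap G|/m .$$
If $F\cap G=\emptyset$, then $y[F]=x[B]\leqslant1$. If $B$ is long, then $y[F]\leqslant x[A]+t=1$. In the remaining case $B\subsetneq F$ is non-maximal and not long, so (a) and (b) give $y[F]\leqslant x[B]+K/m\leqslant1$.
\end{proof}

We can now produce the extreme points that we need.

\begin{proposition}\label{dominate}
Suppose that $\F$ is unbounded and $0\leqslant x\in Ba(X)\cap c_{00}$.
\begin{enumerate}
\item If $p>1$, then $x\leqslant e$ for some $e\in E(X)$.
\item If $p=1$, then $x\leqslant y$ for some finite convex combination $y$ of points of $E(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $y\geqslant x$ as in Lemma \ref{block}, with non-maximal $1$-set $A$.

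(1) Let $D=\{w\in Ba(X):w\geqslant y\}$. Every $w\in D$ has $w[A]=1$, so $D$ is finite-dimensional by Remark \ref{finite}, and hence compact. Choose $e\in D$ maximizing $\sum_i e(i)$. Suppose that $e=\frac12(u+v)$ with $u,v\in Ba(X)$, and put
$$w=\Big(\frac{|u|^p+|v|^p}{2}\Big)^{1/p}.$$
Then $w\in X$, since $w\leqslant|u|+|v|$, and $w[F]=\frac12(u[F]+v[F])\leqslant1$ for all $F\in\F$. By convexity $w\geqslant e$. Thus $w\in D$, and the choice of $e$ forces $w=e$. Strict convexity of $s\mapsto|s|^p$ now gives $u=v$. Hence $e\in E(X)$.

(2) The set $D=\{w\in Ba(X):\sum_{i\in A}w(i)=1\}$ is a closed face of $Ba(X)$ containing $y$. Again every $w\in D$ has $w[A]=1$, so $D$ is finite-dimensional and compact. By Minkowski's theorem $y$ is a convex combination of extreme points of $D$, and these belong to $E(X)$ because $D$ is a face.
\end{proof}

\section{$\lambda$-property for Schreier spaces}\label{sec-lambda}

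We now prove the theorem stated in the introduction.

\begin{theorem}\label{main}
Let $\F$ be an unbounded regular family, for instance $\Sch_\alpha$ with $0<\alpha<\omega_1$.
\begin{enumerate}
\item If $1<p<\infty$, then $X^p_\F$ has the uniform $\lambda$-property, and $\inf\{\lambda(x):x\in Ba(X^p_\F)\}=1/2$.
\item $X_\F$ has the $\lambda$-property.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x\in Ba(X)$ and $0<\varepsilon<1$. Changes of signs are surjective linear isometries, so we may assume that $x\geqslant0$. We claim that for some $N$,
$$z=P_Nx+\varepsilon^{-1}(x-P_Nx)\in Ba(X).$$
This is clear if $x\in c_{00}$. Otherwise $x$ has no non-maximal $1$-set, by Remark \ref{finite}. Take $N$ and $\delta$ from Lemma \ref{gap}, and increase $N$ until $\varepsilon^{-p}\|x-P_Nx\|^p\leqslant\delta$. For $F\in\F$ we then have $z[F]=x[F]\leqslant1$ if $F\subset[1,N]$, and $z[F]\leqslant x[F]+\delta\leqslant1$ if not. This proves the claim.

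If $y\in Ba(X)$ and $y\geqslant P_Nx$, then $|2P_Nx-y|\leqslant y$. Therefore
$$x=\frac{1-\varepsilon}{2}\,y+\frac{1-\varepsilon}{2}\,(2P_Nx-y)+\varepsilon z$$
is a convex combination of three points of $Ba(X)$. We choose $y$ by applying Proposition \ref{dominate} to $P_Nx$.

If $p>1$, we can take $y\in E(X)$, and so $\lambda(x)\geqslant(1-\varepsilon)/2$. Letting $\varepsilon\to0$ gives $\lambda(x)\geqslant1/2$. The bound is attained at $0$, because $0=\lambda e+(1-\lambda)v$ with $\|e\|=1$ and $\|v\|\leqslant1$ implies $\lambda\leqslant1-\lambda$.

If $p=1$, we can take for $y$ a finite convex combination of extreme points. One of them has positive weight in the resulting expression for $x$, and so $\lambda(x)>0$.
\end{proof}

The proof of the main theorem is now complete. For the two complements below we use a theorem of R. Aron, R. Lohman and A. Su\'arez \cite{ALS}: in a Banach space with the $\lambda$-property, every point of the unit ball is the sum of a convex series of extreme points.

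\begin{proposition}\label{converse}
If the regular family $\F$ is not unbounded, then $X^p_\F$ fails the $\lambda$-property for every $1\leqslant p<\infty$.
\end{proposition}

\begin{proof}
Suppose that $|F|\leqslant K$ for all $F\in\F$. By Dickson's lemma, a subset of $\nn^k$ has only finitely many minimal elements in the coordinatewise order. Applying this for each $k\leqslant K$, we find $M$ such that every member of $\F$ is a spread of a member of $\F$ contained in $[1,M]$.

Let $u\in E(X)$. Then $u$ has a non-maximal $1$-set $A$, since otherwise Lemma \ref{gap} would give $u\pm\eta e_{N+1}\in Ba(X)$ for some $N$ and small $\eta>0$. Take $j\notin A$ with $A\cup\{j\}\in\F$. This set is a spread of some $B\in\F$ with $B\subset[1,M]$. If $n>M$ and $n\notin A$, then $A\cup\{n\}$ is also a spread of $B$. Indeed, the two sets have the same cardinality, and $|(A\cup\{n\})\cap[1,s]|\leqslant|B\cap[1,s]|$ both for $s\leqslant M$ and for $s>M$. Thus $A\cup\{n\}\in\F$ and $u(n)=0$.

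It follows that $\supp u\subset[1,M]\cup A$, and so $\|u\|_{\ell_1}\leqslant M+K$. If $X$ had the $\lambda$-property, this bound would hold on all of $Ba(X)$ by \cite{ALS}. But $K^{-1}(e_1+\dots+e_n)\in Ba(X)$ for every $n$.
\end{proof}

\section{Polyhedrality}\label{sec-poly}

In the terminology of V. Fonf and L. Vesel\'y \cite{FV}, a space $X$ is \emph{$(V)$-polyhedral} if
$$\sup\{f(x):f\in E(X^*),\ f(x)<1\}<1\qquad\text{whenever }\|x\|=1.$$
Such a space is polyhedral \cite{FV}. For Schreier families the next result is in \cite{ABC}. The use of Milman's theorem in its proof is taken from C. Brech, V. Ferenczi and A. Tcaciuc \cite{BFT}.

\begin{theorem}
If $\F$ is an unbounded regular family, then $X_\F$ is $(V)$-polyhedral and its unit ball is the closed convex hull of its extreme points.
\end{theorem}

\begin{proof}
The second assertion follows from Theorem \ref{main} and \cite{ALS}. For the first, let $W$ be the set of functionals $\sum_{i\in F}\pm e_i^*$ with $F\in\F$. It is symmetric and $1$-norming, and it is weak$^*$ compact because $\F$ is compact. Its weak$^*$ closed convex hull is therefore $Ba(X_\F^*)$, and Milman's converse to the Krein--Milman theorem gives $E(X_\F^*)\subset W$.

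Let $\|x\|=1$. If $x\in c_{00}$, then $f(x)$ takes only finitely many values as $f$ ranges over $W$. Otherwise, Remark \ref{finite} and Lemma \ref{gap} give $N$ and $\delta>0$ such that $f(x)\leqslant x[\supp f]\leqslant1-\delta$ for all $f\in W$ except the finitely many supported in $[1,N]$. In both cases the values $f(x)<1$ are bounded away from $1$.
\end{proof}

\end{document}
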